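# Covering for unary temporal logic with alphabet tests: an elementary proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Place and Zeitoun proved that separation and covering are decidable for TL(AT), the second level of the navigational hierarchy. Their main theorem describes the optimal imprints for this class as a least fixpoint, one of whose rules calls on standard unary temporal logic, TLX. We give a short, self-contained proof of this theorem. Soundness is a substitution argument on games and needs no algebraic characterization. Completeness is a direct induction on the set of letters of a word. It rests on one explicit factorization: mark the first position of each minimal infix containing all letters, then cut at the marks whose label is a local maximum.

## I. Introduction

**Context.** The class TL(AT) is defined by a unary temporal logic whose modalities can test which letters they jump over. Krebs, Lodaya, Pandya and Straubing [5] studied it as two-variable first-order logic with between predicates, and solved its membership problem. Place and Zeitoun [10] identified it with level two of the navigational hierarchy of basis $\{\emptyset,A^*\}$, and solved the harder separation and covering problems. By transfer theorems, they deduced the same for the basis $\{\emptyset,\{\varepsilon\},A^+,A^*\}$, and obtained membership algorithms for level three of both hierarchies.

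These algorithms all come from the main theorem of [10], restated below as Theorem 5. It characterizes the *optimal imprints* for TL(AT) as the least set closed under four rules.

**The original proof.** The only earlier proof that we know of is the one in [10]. Its soundness part relies on two algebraic characterizations: that of the classes $\mathrm{TL}(\mathcal C)$ [9], and that of TLX by Thérien and Wilke [11]. Its completeness part generalizes the statement to "good triples", each having its own alphabet, rating map and temporal logic. Every inductive step builds a new triple, and three constructions on formulas are needed to transport and concatenate the resulting languages.

**Contributions.** We prove the same theorem without the algebraic characterizations, the generalized induction or the constructions on formulas. The proof uses no outside result.

For soundness, we observe that replacing letters by words that all have the same alphabet turns a strategy for TLX into a strategy for TL(AT).

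For completeness, we undo such a substitution. Call *pivot* the first position of a minimal infix that contains all letters of the word. Two facts carry the argument.

- An infix without a pivot misses a letter, so induction applies to it. Moreover, a TL(AT) move detects whether it crosses a pivot. Hence a winning strategy can simply be *restricted*, either to such an infix or to the sequence of pivots.
- From one pivot to another with the same label, every letter occurs. Hence cutting at local maxima of the labels yields blocks that contain all letters, but only boundedly many pivots.

The TLX rule is then applied once, to the sequence of blocks. This also gives a recursive formula for the optimal imprints, with one call to TLX per subalphabet (Remark 1).

Several ingredients come from earlier work. Rating maps and imprints are from [6], and the idea of reading the ratings of factors as letters is used in [10]. The game is that of [5], with endpoints added. The plan of reducing to the logic with successor through a definable factorization also goes back to [5]. In both [5] and [10], the factors are obtained by successive rounds of merging, which our direct definition replaces. Pivots are relatives of Hébrard's arches [3] and of the characteristic sequences of Kaďourek and Polák [4]. Cutting at local maxima is a known technique in data compression [1].

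**Organization.** Section II fixes the notation. Section III presents the two logics and their games, and Section IV recalls rating maps. The theorem is stated and proved in Section V.

## II. Preliminaries

Let $A$ be a finite alphabet. A word $w=a_1\cdots a_n$ has *positions* $0,\dots,n+1$. Their *labels* are $w[i]=a_i$ for $1\le i\le n$, and $w[0]=\mathit{min}$, $w[n+1]=\mathit{max}$ for the two *endpoints*. For $i<j$, the infix strictly between $i$ and $j$ is $w(i,j)=a_{i+1}\cdots a_{j-1}$.

**Classes.** The *alphabet* of $w$, written $\mathrm{alph}(w)$, is the set of letters occurring in $w$. The class AT consists of all unions of languages $\mathrm{alph}^{-1}(B)$ with $B\subseteq A$. The class DD is $\{\emptyset,\{\varepsilon\},A^+,A^*\}$.

**Decision problems.** Let $\mathcal C$ be a Boolean algebra of languages. A *$\mathcal C$-cover* of $L$ is a finite subset of $\mathcal C$ whose union contains $L$. Given a finite set of languages $\mathbf L$, the pair $(L,\mathbf L)$ is *$\mathcal C$-coverable* if $L$ has a $\mathcal C$-cover in which no member meets all languages of $\mathbf L$. Deciding this for regular inputs is the *$\mathcal C$-covering* problem. *Separation* is the case $|\mathbf L|=1$.

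## III. Unary temporal logic

### A. Definition

Formulas over a class $\mathcal C$ are built from $\top$, $\bot$ and label tests, using Boolean connectives and modalities $\mathrm F_L,\mathrm P_L$ for $L\in\mathcal C$. The formula $\mathrm F_L\varphi$ holds at position $i$ of $w$ if $\varphi$ holds at some $j>i$ with $w(i,j)\in L$. Symmetrically, $\mathrm P_L\varphi$ holds at $i$ if $\varphi$ holds at some $j<i$ with $w(j,i)\in L$. A formula defines the set of words that satisfy it at position $0$, and $\mathrm{TL}(\mathcal C)$ is the class of these languages [8]. We use TL(AT) over $A$, and $\mathrm{TLX}=\mathrm{TL}(\mathrm{DD})$ over any finite alphabet.

### B. Games

A *move* goes from one position of a word to another, and *crosses* the positions strictly between them. In the TL(AT) game, its *type* consists of its direction and the alphabet of the crossed infix. In the TLX game, it consists of its direction and whether this infix is empty.

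Both games are played on two words, with one pebble on each. In a round, Spoiler moves one pebble, and Duplicator answers with a move of the same type for the other pebble. She wins if she can always answer, and the pebbles have equal labels at the start and after each round.

We write $(w,i)\equiv_k(w',i')$ if she wins the $k$-round TL(AT) game from $i$ and $i'$. We write $w\equiv_k w'$ when this holds for $i=i'=0$, and we let $[w]_k=\{w'\mid w'\equiv_k w\}$. For the TLX game, the corresponding notations are $\sim_k$ and $\langle w\rangle_k$. Increasing $k$ refines both relations. Since Spoiler may move to the right endpoint, $w\equiv_1w'$ implies $\mathrm{alph}(w)=\mathrm{alph}(w')$.

The first lemma is the usual correspondence between games and formulas.

**Lemma 1.** *Each $\equiv_k$ is an equivalence of finite index. A language is in* TL(AT) *if and only if it is a union of $\equiv_k$-classes for some $k$. The same holds for $\sim_k$ and* TLX.

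*Proof.* Two positions are related by $\equiv_{k+1}$ exactly when they have the same label and offer the same pairs (type of a move, $\equiv_k$-class of its target). By induction, $\equiv_k$ is an equivalence with finitely many classes, each defined by a formula. Indeed, offering a given pair is expressed by $\mathrm F_L\varphi$ or $\mathrm P_L\varphi$, where $L=\mathrm{alph}^{-1}(B)$ and $\varphi$ defines the class of the target. Conversely, every language of AT is a union of such languages $L$. So, by induction again, formulas with at most $k$ nested modalities are invariant under $\equiv_k$. For TLX, take $L=\{\varepsilon\}$ or its complement. ∎

The second lemma is all that soundness requires.

**Lemma 2.** *Let $k\in\mathbb N$.*

1. *For all $u,v\in A^*$, we have $[u]_k[v]_k\subseteq[uv]_k$.*
2. *Let $h:Q^*\to A^*$ be a morphism such that the images of all letters have the same alphabet. Then $x\sim_k y$ implies $h(x)\equiv_k h(y)$.*

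*Proof.* For 1), it is enough to show that $x\equiv_k y$ implies $uxv\equiv_k uyv$. For 2), we may assume that the images of letters are nonempty, as otherwise $h(x)=h(y)$. In both cases, the new words arise from $x$ and $y$ by replacing each label with a fixed nonempty sequence of labels. In 1), we replace $\mathit{min}$ with $\mathit{min}\,u$ and $\mathit{max}$ with $v\,\mathit{max}$. In 2), we replace each letter with its image. The other labels are unchanged. A new position is thus an old position together with an offset.

Duplicator keeps the offsets equal, and the old positions equivalent for the number of remaining rounds. If Spoiler changes only the offset, she copies him. Otherwise, she answers the underlying move with her strategy on $x,y$, and then copies his offset. Let $z,z'$ be the infixes crossed in $x,y$. For some words $s,t$, the infixes crossed in the new words are $szt$ and $sz't$ in case 1), and $s\,h(z)\,t$ and $s\,h(z')\,t$ in case 2). In case 1), $\mathrm{alph}(z)=\mathrm{alph}(z')$. In case 2), $z$ and $z'$ are both empty or both nonempty, so $\mathrm{alph}(h(z))=\mathrm{alph}(h(z'))$. Her answer therefore has the right type. ∎

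## IV. Rating maps

We recall the part of the framework of [6] that is needed to state the theorem.

### A. Optimal imprints

Let $R$ be a finite semiring with idempotent addition. It is ordered by $r\le s\Leftrightarrow r+s=s$, and both operations are monotone. For $X\subseteq R$, we write ${\downarrow}X$ for the set of elements below some element of $X$.

A *full rating map* is a semiring morphism $\rho:(2^{A^*},\cup,\cdot)\to R$ such that $\rho(K)=\sum_{w\in K}\rho(w)$ for every language $K$. Here, $\rho(w)$ stands for $\rho(\{w\})$, and the sum has finitely many distinct terms. Such a map is monotone, is determined by its values on letters, and satisfies

$$\rho(K)\le r\iff\rho(w)\le r\text{ for all }w\in K. \tag{1}$$

The *imprint* of a cover $\mathbf K$ is ${\downarrow}\{\rho(K)\mid K\in\mathbf K\}$. The *optimal imprint* $\mathcal I_{\mathcal C}[L,\rho]$ is the least imprint, for inclusion, of a $\mathcal C$-cover of $L$. For our two classes, it exists and has a concrete description.

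**Lemma 3.** *Let $L$ be a language and $\rho$ a full rating map. For all large enough $k$,*

$$\mathcal I_{\mathrm{TL(AT)}}[L,\rho]={\downarrow}\{\rho([w]_k)\mid w\in L\},\qquad \mathcal I_{\mathrm{TLX}}[L,\rho]={\downarrow}\{\rho(\langle w\rangle_k)\mid w\in L\}.$$

*Proof.* By Lemma 1, the $\equiv_k$-classes that meet $L$ form a TL(AT)-cover $\mathbf K_k$ of $L$. The imprints of these covers decrease with $k$, so they are eventually constant. Let $\mathbf K$ be any TL(AT)-cover of $L$. For large $k$, its members are unions of $\equiv_k$-classes. Each member of $\mathbf K_k$ then lies inside a member of $\mathbf K$, so the imprint of $\mathbf K_k$ is contained in that of $\mathbf K$. The argument for TLX is identical. ∎

### B. Application to covering

The following reductions [6], [10] serve only to turn the theorem into an algorithm. The Appendix contains a proof.

**Proposition 4.** *Let $\mathcal C$ be* TL(AT) *or* TLX.

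1. *If $\mathcal I_{\mathcal C}[A^*,\rho]$ is computable from $\rho$, then $\mathcal C$-covering is decidable.*
2. *If $\mathcal C$-covering is decidable, then $\mathcal I_{\mathcal C}[L,\rho]$ is computable from $\rho$ and a regular language $L$.*

## V. Optimal imprints for TL(AT)

**Preliminaries.** Fix a full rating map $\rho:2^{A^*}\to R$. For $S\subseteq 2^A\times R$ and $B\subseteq A$, let $S(B)=\{r\mid(B,r)\in S\}$. The object to be described is the *pointed optimal imprint* $\mathcal P\subseteq2^A\times R$, given by

$$\mathcal P(B)=\mathcal I_{\mathrm{TL(AT)}}[\mathrm{alph}^{-1}(B),\rho].$$

In [10], it is written $\mathcal P_{\mathrm{TL(AT)}}[\eta_{\mathrm{AT}},\rho]$.

A subset $Q\subseteq R$ may serve as an alphabet, whose letters we write $(q)$. Let $\pi_Q:2^{Q^*}\to R$ be the full rating map that sends each word $(q_1)\cdots(q_n)$ to the product $q_1\cdots q_n$.

**Characterization.** A set $S\subseteq2^A\times R$ is *saturated* if it obeys four rules.

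1. **Trivial elements:** $\rho(w)\in S(\mathrm{alph}(w))$ for all $w\in A^*$.
2. **Downset:** ${\downarrow}S(B)=S(B)$ for all $B\subseteq A$.
3. **Multiplication:** $S(B)\,S(C)\subseteq S(B\cup C)$ for all $B,C\subseteq A$.
4. **TL(AT)-operation:** $\mathcal I_{\mathrm{TLX}}[Q^+,\pi_Q]\subseteq S(B)$ for all $B\subseteq A$ and $Q\subseteq S(B)$.

**Theorem 5** (Place and Zeitoun [10]). *For every full rating map $\rho:2^{A^*}\to R$, the set $\mathcal P$ is the least saturated subset of $2^A\times R$.*

The class TLX coincides with two-variable first-order logic with order and successor [2], for which covering is decidable [6], [7]. By Proposition 4, the fourth rule is therefore effective, and $\mathcal P$ can be computed by applying the rules until nothing changes. Lemma 3 gives $\mathcal I_{\mathrm{TL(AT)}}[A^*,\rho]=\bigcup_B\mathcal P(B)$, and a second use of Proposition 4 yields the decidability result of [10].

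**Corollary 6.** TL(AT)*-covering and* TL(AT)*-separation are decidable.*

We split the proof of Theorem 5 into soundness and completeness.

**Proposition 7.** *The set $\mathcal P$ is saturated.*

**Proposition 8.** *Let $S$ be saturated and $B\subseteq A$. For all large enough $k$, every word $w$ of alphabet $B$ satisfies $\rho([w]_k)\in S(B)$.*

By Lemma 3 and the downset rule, Proposition 8 gives $\mathcal P\subseteq S$ for every saturated $S$. Together, the two propositions thus prove the theorem.

### A. Soundness

*Proof of Proposition 7.* Take $k$ large enough for Lemma 3 to apply to the finitely many pairs $(\mathrm{alph}^{-1}(B),\rho)$ and $(Q^+,\pi_Q)$. Then $\mathcal P(B)={\downarrow}\{\rho([w]_k)\mid\mathrm{alph}(w)=B\}$. The first two rules are immediate, and the third follows from the first item of Lemma 2.

For the fourth, let $Q\subseteq\mathcal P(B)$. For each $q\in Q$, choose a word $v_q$ of alphabet $B$ with $q\le\rho([v_q]_k)$. Let $h:Q^*\to A^*$ be the morphism sending $(q)$ to $v_q$. Consider $x\in Q^+$ and $y=(q_1)\cdots(q_n)\in\langle x\rangle_k$. The two items of Lemma 2 give

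$$\pi_Q(y)\le\rho([v_{q_1}]_k\cdots[v_{q_n}]_k)\le\rho([h(y)]_k)=\rho([h(x)]_k).$$

By (1), we get $\pi_Q(\langle x\rangle_k)\le\rho([h(x)]_k)$. The right-hand side is in $\mathcal P(B)$, since $h(x)$ has alphabet $B$. By Lemma 3, $\mathcal I_{\mathrm{TLX}}[Q^+,\pi_Q]\subseteq\mathcal P(B)$. ∎

### B. Completeness

We prove Proposition 8 by induction on $m=|B|$. By the downset rule, it is enough to find one suitable number of rounds. If $m=0$, one round suffices, since $[\varepsilon]_1=\{\varepsilon\}$ and $\rho(\varepsilon)\in S(\emptyset)$.

Let $m\ge1$. A word of $B^*$ is *rich* if its alphabet is $B$, and *poor* otherwise. By induction, we may fix $k$ such that

$$\rho([u]_k)\in S(\mathrm{alph}(u))\quad\text{for every poor word }u. \tag{2}$$

We first split each rich word into poor pieces, and then group the pieces into rich blocks.

**Step 1: splitting at the pivots.** Let $w$ be rich. A position $p$ with $1\le p\le|w|$ is a *pivot* if there is a position $e>p$, called a *witness*, such that $w(p,e)$ is poor and $w(p-1,e)$ is rich. Equivalently, $\mathrm{alph}(w(p,e))=B\setminus\{w[p]\}$.

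**Fact 9.** *Let $i<j$ be positions of $w$.*

1. *There is a pivot strictly between $i$ and $j$ if and only if, for some $e\ge j$, the infix $w(j-1,e)$ is poor and $w(i,e)$ is rich.*
2. *If $i$ is a pivot and $w[j]\in\{w[i],\mathit{max}\}$, then $w(i-1,j)$ is rich.*

*Proof.* 1) Given such an $e$, let $p$ be the least position with $i<p<j$ and $w(p,e)$ poor. It exists because $j-1$ qualifies. Then $w(p-1,e)$ is rich, so $p$ is a pivot. Conversely, let $p$ be a pivot with $i<p<j$, and let $e$ be a witness. If $e\ge j$, then $e$ is as required. If $e<j$, then $w(i,j)$ is rich while $w(j-1,j)=\varepsilon$ is poor, so we may use $j$ instead.

2) Let $e$ be a witness for $i$. The letter $w[i]$ does not occur in $w(i,e)$, so $e\le j$. Hence $w(i-1,j)$ contains the rich infix $w(i-1,e)$. ∎

Let $p_1<\dots<p_n$ be the pivots of $w$, and set $p_0=0$ and $p_{n+1}=|w|+1$. With $b_t=w[p_t]$ and $u_t=w(p_t,p_{t+1})$, we have

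$$w=u_0\,b_1u_1\cdots b_nu_n.$$

Taking $e=j$ in the first item of Fact 9 shows that every rich infix contains a pivot. So $n\ge1$ and all *pieces* $u_t$ are poor. The *skeleton* $\sigma(w)$ is the word of length $n$ whose $t$-th letter is $([u_{t-1}]_k,\,b_t,\,[u_t]_k)$. We identify its positions $0,\dots,n+1$ with $p_0,\dots,p_{n+1}$.

**Lemma 10.** *Let $w,w'$ be rich and $\ell\in\mathbb N$. If $w\equiv_{\ell+k+2}w'$, then $\sigma(w)\sim_\ell\sigma(w')$.*

*Proof.* Primed symbols refer to $w'$. The $\equiv_1$-class of $(w,j)$ determines $w[j]$ and the set $\{\mathrm{alph}(w(j,e))\mid e>j\}$. So it determines whether $j$ is a pivot. Together with $\mathrm{alph}(w(i,j))$, it also determines whether the condition in the first item of Fact 9 holds. Hence any winning strategy of Duplicator on $w,w'$ has the following property.

> (∗) In every round but the last, her answer ends on a pivot exactly when Spoiler's move does, and it crosses a pivot exactly when Spoiler's move does.

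We first restrict the game to a piece. Suppose that $(w,p_s)\equiv_{k+1}(w',p'_t)$ with $s\le n$ and $t\le n'$. Identify the positions of $u_s$ with the interval $[p_s,p_{s+1}]$, and those of $u'_t$ with $[p'_t,p'_{t+1}]$. Let Spoiler play $k$ rounds inside these intervals. He crosses no pivot, and Duplicator moves in the same direction as he does. By (∗), she stays in her interval, and reaches its left or right end exactly when he reaches the same end of his. Therefore $u_s\equiv_ku'_t$.

It follows that if $(w,p_s)\equiv_{k+2}(w',p'_t)$, then $s$ and $t$ have the same label in the skeletons. This is clear for endpoints. For pivots, we have $b_s=b'_t$ and $u_s\equiv_ku'_t$. Moreover, by (∗), a move to $p_{s-1}$ is answered by a move to $p'_{t-1}$ with $k+1$ rounds left, so $u_{s-1}\equiv_ku'_{t-1}$.

We now restrict the game to the skeletons. Starting from $w\equiv_{\ell+k+2}w'$, let Spoiler play $\ell$ rounds on pivots and endpoints. By (∗), Duplicator answers on pivots and endpoints, and she moves to a neighbor in the skeleton exactly when he does. At least $k+2$ rounds always remain, so the labels in the skeletons agree. She thus wins the $\ell$-round TLX game on $\sigma(w),\sigma(w')$. ∎

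**Step 2: grouping at the local maxima.** Fix a linear order on $B$. An index $t\in\{1,\dots,n\}$ is a *peak* if $b_s\le b_t$ for all $s\in\{1,\dots,n\}$ with $|s-t|<m$. A position of $\sigma(w)$ is *marked* if it is a peak or an endpoint. Let $d=2m^2$.

**Fact 11.** *There is at least one peak. If $s<t$ are consecutive marked positions, then $t-s\le d$. If in addition $s$ is a peak, then $b_su_s\cdots b_{t-1}u_{t-1}$ is rich.*

*Proof.* From an index that is not a peak, one reaches a larger letter by traveling a distance less than $m$. This can be repeated at most $m-1$ times. Hence every index in $\{1,\dots,n\}$ is at distance less than $m^2$ from a peak. In particular, peaks exist. Also $t-s\le d$, since otherwise the index $s+m^2$ would be too far from all peaks.

Assume that $s$ is a peak. If $t=n+1$, apply the second item of Fact 9 to $p_s$ and $p_{n+1}$. Otherwise $t$ is a peak too, and two of the letters $b_s,\dots,b_t$ are equal. Indeed, if $t-s<m$ then $b_s=b_t$, and if $t-s\ge m$ the pigeonhole principle applies. We apply the second item of Fact 9 to the two corresponding pivots. ∎

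Cut $w$ just before $p_t$, for every peak $t$ except the first one. We call the resulting factors *blocks*. Each block contains exactly one peak, and is rich by Fact 11.

**Example 1.** Let $B=\{a,b,c\}$ with $a<b<c$, and let $w=ab\,\underline b\,\underline a\,c\,\underline b\,\underline c\,aab$, where the pivots are underlined. The pieces are $ab,\varepsilon,c,\varepsilon,aab$. The peaks are $1$ and $4$, and the blocks are $abbacb$ and $caab$.

A block is a product of letters $b_t$ and pieces $u_t$. Its *value* is the corresponding product of the elements $\rho(b_t)$ and $\rho([u_t]_k)$. Let $Q=S(B)$. Since blocks are rich, their values lie in $Q$, by (2) and the rules for trivial elements and multiplication. Let $\widehat w\in Q^+$ be the sequence of values of the blocks of $w$. As $u_t\in[u_t]_k$ for all $t$, we have

$$\rho(w)\le\pi_Q(\widehat w). \tag{3}$$

**Lemma 12.** *Let $w,w'$ be rich and $\ell\in\mathbb N$. If $\sigma(w)\sim_{(d+1)\ell+d+m}\sigma(w')$, then $\widehat w\sim_\ell\widehat{w'}$.*

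*Proof.* Identify the positions of $\widehat w$ with the marked positions of $\sigma(w)$, and likewise for $w'$. The *window* of a position in a skeleton records the label found at each signed distance of absolute value at most $d+m$. It determines whether the position is marked. For a peak, it also determines the previous and next marked positions, which are within distance $d$. It therefore determines the extent of the block and its value.

Two $\sim_{d+m}$-equivalent positions have the same window, because Spoiler can inspect it by single steps. So as long as $d+m$ rounds remain in the game on the skeletons, either both pebbles are on marked positions or neither is. In the first case, they have the same label in $\widehat w$ and $\widehat{w'}$.

Duplicator now simulates each move of Spoiler on $\widehat w,\widehat{w'}$ by at most $d+1$ moves on the skeletons. These are single steps up to the neighboring marked position in his direction, followed by one jump to his target if it lies further away. At least $d+m$ rounds always remain. Her strategy therefore walks the other pebble to its neighboring marked position and, if there is a jump, takes it to a marked position further away. The resulting answer on $\widehat w,\widehat{w'}$ has the correct type and label. ∎

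**Step 3: applying the TL(AT)-operation.** By Lemma 3 and the fourth rule, there is an $\ell$ such that

$$\pi_Q(\langle x\rangle_\ell)\in\mathcal I_{\mathrm{TLX}}[Q^+,\pi_Q]\subseteq S(B)\quad\text{for all }x\in Q^+.$$

Let $N=(d+1)\ell+d+m+k+2$, and let $w$ be rich. Every $w'\in[w]_N$ is rich, and satisfies $\widehat{w'}\sim_\ell\widehat w$ by Lemmas 10 and 12. By (3), we get $\rho(w')\le\pi_Q(\widehat{w'})\le\pi_Q(\langle\widehat w\rangle_\ell)$. Hence (1) gives

$$\rho([w]_N)\le\pi_Q(\langle\widehat w\rangle_\ell)\in S(B).$$

By the downset rule, $\rho([w]_N)\in S(B)$. This proves Proposition 8, and with it Theorem 5. ∎

**Remark 1.** The proof describes $\mathcal P$ by recursion on subalphabets. We have $\mathcal P(\emptyset)={\downarrow}\{1_R\}$. For $B\ne\emptyset$, let $T$ be the submonoid of $(2^A,\cup)\times(R,\cdot)$ generated by the pairs $(\{b\},\rho(b))$ with $b\in B$ and the pairs $(C,r)\in\mathcal P$ with $C\subsetneq B$. With $Q_B=T(B)$, we have

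$$\mathcal P(B)=\mathcal I_{\mathrm{TLX}}[Q_B^+,\pi_{Q_B}].$$

Proposition 7 gives $Q_B\subseteq\mathcal P(B)$, and then the inclusion from right to left. For the other inclusion, run the three steps with $S=\mathcal P$. All values of blocks lie in $Q_B$, so Step 3 applies with $Q_B$ in place of $Q$.

## VI. Conclusion

The two halves of Theorem 5 express the same fact: on sequences of blocks with a common alphabet, the TL(AT) game behaves like the TLX game. Soundness substitutes blocks for letters. Completeness recovers the blocks, using pivots and local maxima.

The properties of AT that make the factorization work are gathered in Fact 9. Finding an analogue of this fact for other classes could help with the question, raised in [10], of covering at higher levels of navigational hierarchies.

## References

[1] N. Bjørner, A. Blass, and Y. Gurevich. Content-dependent chunking for differential compression, the local maximum approach. *Journal of Computer and System Sciences*, 76(3–4):154–203, 2010.

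[2] K. Etessami, M. Y. Vardi, and T. Wilke. First-order logic with two variables and unary temporal logic. *Information and Computation*, 179(2):279–295, 2002.

[3] J.-J. Hébrard. An algorithm for distinguishing efficiently bit-strings by their subsequences. *Theoretical Computer Science*, 82(1):35–49, 1991.

[4] J. Kaďourek and L. Polák. On free semigroups satisfying $x^r\simeq x$. *Simon Stevin*, 64:3–19, 1990.

[5] A. Krebs, K. Lodaya, P. K. Pandya, and H. Straubing. Two-variable logics with some betweenness relations: Expressiveness, satisfiability and membership. *Logical Methods in Computer Science*, 16(3), 2020.

[6] T. Place and M. Zeitoun. The covering problem. *Logical Methods in Computer Science*, 14(3), 2018.

[7] T. Place and M. Zeitoun. Adding successor: A transfer theorem for separation and covering. *ACM Transactions on Computational Logic*, 21(2):9:1–9:45, 2020.

[8] T. Place and M. Zeitoun. All about unambiguous polynomial closure. *TheoretiCS*, 2(11):1–74, 2023.

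[9] T. Place and M. Zeitoun. A generic characterization of generalized unary temporal logic and two-variable first-order logic. In *CSL'24*, 2024.

[10] T. Place and M. Zeitoun. Navigational hierarchies of regular languages. In *LICS'25*, pages 314–328, 2025. arXiv:2402.10080.

[11] D. Thérien and T. Wilke. Over words, two variables are as powerful as one quantifier alternation. In *STOC'98*, pages 234–240, 1998.

## Appendix. Missing proof in Section IV

*Proof of Proposition 4.* By *$k$-class*, we mean a class of $\equiv_k$ or of $\sim_k$, according to $\mathcal C$. As in the proof of Lemma 3, the $k$-classes that meet $L$ form a $\mathcal C$-cover of $L$, and for large $k$ this cover refines any given one. Hence, for a fixed pair $(L,\mathbf L)$ and all large enough $k$, the pair fails to be coverable exactly when some $k$-class meets $L$ and every language of $\mathbf L$.

1) Given $(L_0,\{L_1,\dots,L_n\})$, compute a morphism $\alpha:A^*\to M$ into a finite monoid that recognizes every $L_i$. Then $\rho(K)=\alpha(K)$ defines a full rating map into $2^M$. A class meets $L_i$ exactly when its rating meets $\alpha(L_i)$. By Lemma 3, the input fails to be coverable exactly when some element of $\mathcal I_{\mathcal C}[A^*,\rho]$ meets all of $\alpha(L_0),\dots,\alpha(L_n)$.

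2) For $r\in R$, let $W_r$ be the regular language $\{w\mid\rho(w)=r\}$. The rating of a class is the sum of all $r$ such that the class meets $W_r$. Take $k$ large enough for Lemma 3 and for the finitely many pairs below. We obtain

$$\mathcal I_{\mathcal C}[L,\rho]={\downarrow}\Big\{\sum_{r\in X}r\ \Big|\ X\subseteq R\text{ and }(L,\{W_r\mid r\in X\})\text{ is not }\mathcal C\text{-coverable}\Big\}.$$

This set can be computed with finitely many calls to $\mathcal C$-covering. ∎
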